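\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\iy}{\infty}

\newtheorem{pro}{Proposition}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{theo}[pro]{Theorem}
\newenvironment{deff}{\par\medskip\refstepcounter{pro}\noindent{\bf Definition \thepro\ }}{\hfill $\square$\par\medskip}
\newenvironment{rem}{\par\medskip\refstepcounter{pro}\noindent{\bf Remark \thepro\ }}{\hfill $\square$\par\medskip}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent\ignorespaces}{\hfill $\blacksquare$\par\medskip}

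\title{On the occurrence and the location of the cut-off\\ for Brownian motions on compact manifolds\\ with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Brownian motions on an arbitrary family of compact manifolds with non-negative Ricci curvature, started from prescribed points or from the worst ones. We prove that there is a cut-off in total variation if and only if there is one in $L^2$. This gives a necessary and sufficient condition which involves only the spectral data of the Laplacian. The mixing time in total variation lies asymptotically between one half of the $L^2$ mixing time and the $L^2$ mixing time, and both bounds are attained. The two times are equivalent when they are large compared with the inverse of the lower bound on the curvature. Whenever the cut-off occurs, its time is also equivalent to a lifetime for the mean curvature flow. It follows that the worst-case mixing times in total variation, in separation and in $L^\iy$ agree up to universal constants, and that a diverging multiplicity of the first eigenvalue forces a cut-off. The main tool is the monotonicity of the R\'enyi divergence of the heat kernel when its order is taken proportional to time.
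\end{abstract}

\section{Introduction}

\subsection{Overview}

This paper is about two questions on Brownian motions on compact manifolds with non-negative Ricci curvature: whether they reach equilibrium abruptly, and at what time. Such an abrupt convergence, or cut-off, was first observed for card shuffles by Diaconis and Shahshahani \cite{DS} and Aldous and Diaconis \cite{AD}. Its classical proof has two unequal halves. The upper bound is systematic: total variation is dominated by the $L^2$ distance, which is read from the spectral decomposition. The lower bound has to be found anew for each model, and there may be no matching one, since the $L^2$ mixing time can be much larger than the true one. On manifolds this programme was carried out by Saloff-Coste \cite{SC} for spheres and by M\'eliot \cite{Me} for the classical compact symmetric spaces. Diaconis \cite{D} proposed the high multiplicity of the first eigenvalue as the cause of the phenomenon.

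Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM} showed that high dimension and non-negative curvature are not enough. They start the Brownian motion at a pole of a rotationally symmetric manifold of dimension $n$, and measure convergence in separation. According to the shape of the equator, they find a cut-off at a time of order $1/n$, a cut-off at a time of order $\ln(n)/n$, or no cut-off. Projective spaces and flat tori were then studied in \cite{CPB,CP}. Symmetry is essential in all these works.

Without symmetry, the main result is due to Salez \cite{Sal}. Under non-negative curvature, there is a cut-off in total variation as soon as the product of the spectral gap and the mixing time diverges. Pedrotti and Salez \cite{PS} give a related sufficient condition for general Markov processes. The product condition is necessary for the worst starting point, but three problems remain. First, it is not necessary for a prescribed starting point. For instance it fails on the manifolds of the first regime of \cite{ACM}, see Remark \ref{ball}. Second, it involves the mixing time, which is the unknown. Third, it does not say where the cut-off takes place. Chafa\"\i{} and Fathi \cite{CF} locate it in the rigid case where the spectral gap equals the curvature bound.

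In $L^2$ these problems were solved by Chen and Saloff-Coste \cite{CSC1,CSC2}, for all reversible processes. In general their results say little about total variation: an example of Aldous has a cut-off in $L^2$ and none in total variation, see \cite{CSC1,HLP}. The known general characterization in total variation is in terms of hitting times \cite{BHP}.

We show that under non-negative Ricci curvature the two notions of cut-off coincide, for any choice of starting points, and that the $L^2$ method never loses more than a factor 2 on the cut-off time. We then identify this time exactly, by the spectrum when the curvature is large enough and by the mean curvature flow in general. No symmetry is assumed, and no constant depends on the dimension. For separation, we obtain the order of the worst-case mixing time and a criterion for pre-cut-off. We do not obtain a criterion for the cut-off in separation itself.

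\subsection{Geometric framework}

All manifolds are smooth, compact, connected, without boundary and of dimension at least 2. On a Riemannian manifold $M$, let $\rho$ be the distance and $\cU$ the volume normalized to be a probability. The norms $\|\cdot\|_p$ refer to $\cU$.

\begin{deff}
The Brownian motion on $M$ is the diffusion with generator $\Delta$. Its semi-group is $(P_t)_{t\ge0}$, and $h_t(x,\cdot)$ is the density of $P_t(x,\cdot)$ with respect to $\cU$.
\end{deff}

We fix a non-empty closed set $S\subset M$ of starting points. The main cases are $S=\{x\}$ and $S=M$. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$, and $(\varphi_k)_{k\ge0}$ a corresponding orthonormal basis of $L^2(\cU)$. The \textbf{spectral function} and the \textbf{spectral time} are
\begin{equation}\label{sigma}
N(\lambda):=\max_{x\in S}\sum_{0<\lambda_k\le\lambda}\varphi_k(x)^2,
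\qquad
\sigma:=\max_{\lambda>0}\frac{\ln N(\lambda)}{2\lambda},
\end{equation}
with $\ln 0=-\iy$. The function $N$ is a right-continuous step function, which tends to infinity at polynomial speed. So the maximum is attained and is positive. By averaging over $x$,
\begin{equation}\label{count}
\sigma\ \ge\ \max_{k\ge1}\frac{\ln k}{2\lambda_k}\qquad\text{when } S=M.
\end{equation}
If $M$ is homogeneous, the sum in \eqref{sigma} does not depend on $x$, and \eqref{count} is an equality.

The logarithmic Sobolev constant $\kappa$ is the largest number such that $\kappa\int g^2\ln (g^2)\,d\cU\le2\int|\nabla g|^2\,d\cU$ for all smooth $g$ with $\|g\|_2=1$. We have $\kappa\le\lambda_1$, and $\kappa\ge K$ if $\Ric\ge K$, see \cite[Chapter 5]{BGL}.

\subsection{Cut-off phenomenon}

For $p\in[1,\iy]$ and $t>0$, set
\[
d_p(t):=\max_{x\in S}\|h_t(x,\cdot)-1\|_p,\qquad
\fs(t):=\max_{x\in S,\,y\in M}\big(1-h_t(x,y)\big).
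\]
Thus $d_1/2$ is the total variation distance, $\fs$ is the separation discrepancy, and $d_1/2\le\fs\le d_\iy$. The function $d_p$ is continuous and non-increasing, and it vanishes at infinity. Its limit at $0_+$ is $m_p$, where $m_1:=2$ and $m_p:=+\iy$ for $p>1$. The \textbf{mixing time} $T_p$ is the first time at which $d_p$ equals 1. Both $d_p$ and $T_p$ are non-decreasing in $p$.

For a family $(M_n,S_n)_{n\ge1}$, all these quantities receive an index $n$, which need not be the dimension. The family has a \textbf{cut-off} in $L^p$ (in total variation, if $p=1$) when
\[
\forall\ s\in(0,1),\quad \lim_{n\to\iy}d_{n,p}(sT_{n,p})=m_p,
\qquad\qquad
\forall\ s>1,\quad \lim_{n\to\iy}d_{n,p}(sT_{n,p})=0.
\]
It has a \textbf{pre-cut-off} in $L^p$ when there are times $t_n>0$ and a constant $C>1$ such that
\begin{equation}\label{pre}
\liminf_{n\to\iy}d_{n,p}(t_n)>0,\qquad\lim_{n\to\iy}d_{n,p}(Ct_n)=0.
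\end{equation}
A cut-off implies a pre-cut-off. Pre-cut-off in separation is defined by \eqref{pre} with $\fs_n$ in place of $d_{n,p}$.

\subsection{Mean curvature flow}\label{mcf}

The dual process used in \cite{ACM} is a random perturbation of the mean curvature flow, introduced in \cite{CPM}. Only the deterministic flow will be needed here, in its level set form. We recall the following facts from Ilmanen \cite{I}. For any continuous function $g$ on $M$, the equation
\[
\partial_tu=\Delta u-\nabla^2u\Big(\frac{\nabla u}{|\nabla u|},\frac{\nabla u}{|\nabla u|}\Big),\qquad u(0,\cdot)=g,
\]
has a unique continuous viscosity solution $u(t,\cdot)=U_tg$. It satisfies $\|U_tg\|_\iy\le\|g\|_\iy$ and $U_t(-g)=-U_tg$. If $\phi$ is smooth and $u-\phi$ has a local maximum at $(t,x)$ with $t>0$, then at this point
\begin{equation}\label{visc}
\partial_t\phi\le\Delta\phi-\nabla^2\phi(\nu,\nu).
\end{equation}
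Here $\nu=\nabla\phi/|\nabla\phi|$ if $\nabla\phi\ne0$, and otherwise $\nu$ is some vector with $|\nu|\le1$. The set $\{U_tg\ge c\}$ depends only on $t$ and on the closed set $A=\{g\ge c\}$. We denote it by $F_t(A)$. For a smooth domain, its boundary follows the classical mean curvature flow as long as the latter exists.

\begin{deff}
The \textbf{geometric time} $\theta$ is the supremum of the $t>0$ for which there is a non-empty closed set $A\subset M$ with
\begin{equation}\label{theta}
\cU\big(\rho(\cdot,A)<3\sqrt t\,\big)\le\frac12
\qquad\text{and}\qquad F_t(A)\cap S\ne\emptyset.
\end{equation}
\end{deff}

When $S=M$, this is the longest time $t$ during which the flow can survive, if it starts at distance $3\sqrt t$ from one half of the volume. As an illustration, let $M^n_f$ be the manifold of \cite{ACM}, with metric $dr^2+f^2(r)\,d\omega^2$, where $r\in[0,L]$, $\omega\in\mathbb S^{n-1}$ and $f$ is concave and symmetric. The ball of radius $L/2-3\sqrt t$ around a pole disappears at time
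\[
\frac1{n-1}\int_0^{L/2-3\sqrt t}\frac{f(r)}{f'(r)}\,dr.
\]
Equating this with $t$ gives, to first order, one half of the separation time found in \cite{ACM}, in both of its cut-off regimes.

\subsection{Outline of the paper and main result}

Section \ref{prelim} contains the monotonicity formula, the converse of the $L^2$ upper bound that follows from it, and two facts valid for any symmetric semi-group. In Section \ref{appl} we characterize and locate the cut-off, and show that the factor 2 is optimal. Section \ref{cons} deals with separation, homogeneous spaces and infinite-dimensional groups. The main results are gathered in the following statement.

\begin{theo}\label{main}
Let $(M_n)_{n\ge1}$ be compact manifolds with non-negative Ricci curvature, and let $S_n\subset M_n$ be any non-empty closed sets of starting points. The following are equivalent:
\begin{itemize}
\item[(i)] there is a cut-off in total variation;
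\item[(ii)] there is a cut-off in $L^p$ for every $p\in[1,\iy)$;
\item[(iii)] there is a pre-cut-off in $L^p$ for some $p\in[1,\iy)$;
\item[(iv)] for every $u>0$, $\ \lim_{n\to\iy}N_n(u/\sigma_n)=0$.
\end{itemize}
When they hold, $T_{n,2}\sim\sigma_n$ and $T_{n,q}\le(q/p+o(1))\,T_{n,p}$ for $1\le p\le q<\iy$. The mixing time in total variation satisfies
\[
T_{n,1}\sim\theta_n,\qquad\qquad
\frac12\le\liminf_{n\to\iy}\frac{T_{n,1}}{\sigma_n}\le\limsup_{n\to\iy}\frac{T_{n,1}}{\sigma_n}\le1,
\]
and both constants $1/2$ and $1$ are attained.

Finally, assume that $\kappa_n\sigma_n\to\iy$, which is the case if $\Ric\ge K_n$ on $M_n$ with $K_n\sigma_n\to\iy$. Then (i)--(iv) hold, and $T_{n,p}\sim\sigma_n$ for every $p\in[1,\iy)$.
\end{theo}

Condition (iv) says that the starting points do not see the eigenfunctions which relax on the time scale $\sigma_n$ or more slowly. When $S_n=M_n$, the function $N_n$ vanishes before $\lambda_{n,1}$ and is at least 1 from there on, so (iv) reduces to $\lambda_{n,1}\sigma_n\to\iy$.

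\section{Preliminary results}\label{prelim}

The curvature will enter the semi-group estimates through three classical inequalities. For $K\in\RR$, set $\ell_K(t):=(e^{2Kt}-1)/(2K)$, with $\ell_0(t):=t$. If $\Ric\ge K$, then for any smooth $g>0$,
\begin{equation}\label{lsi}
P_t(g\ln g)-P_tg\,\ln P_tg\ \le\ \frac{\ell_K(t)}{\ell_K'(t)}\,P_t\big(g\,|\nabla\ln g|^2\big),
\end{equation}
see \cite[Theorem 5.5.2]{BGL}. If $\Ric\ge0$, then for any 1-Lipschitz function $g$,
\begin{equation}\label{poinc}
P_t(g^2)-(P_tg)^2\le2t,
\end{equation}
see \cite[Theorem 4.7.2]{BGL}. Let $\Phi$ be the standard Gaussian distribution function. If $\Ric\ge0$ and $0<\cU(E)<1$, then
\begin{equation}\label{bl}
\sqrt{2t}\ \Phi^{-1}(P_t\un_E)\quad\text{is 1-Lipschitz},
\end{equation}
see Bakry and Ledoux \cite{BL} and \cite[Section 8.6]{BGL}.

For $\alpha>0$, the R\'enyi divergence of order $\alpha$ of $P_t(x,\cdot)$ with respect to $\cU$ is
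\[
\cR_\alpha(t,x):=\frac1{\alpha-1}\ln\int h_t(x,\cdot)^\alpha\,d\cU .
\]
It extends smoothly to $\alpha=1$, where it is the relative entropy, and it is non-decreasing in $\alpha$. Orders above 1 control $L^p$ norms, while orders below 1 are controlled by total variation:
\begin{align}
\forall\ p>1,\qquad&\cR_p(t,x)=\frac p{p-1}\ln\|h_t(x,\cdot)\|_p,\label{above}\\
\forall\ \alpha\in(0,1),\qquad&\cR_\alpha(t,x)\le\frac1{1-\alpha}\ln\frac1{1-\|P_t(x,\cdot)-\cU\|_\tv}.\label{below}
\end{align}
The second line comes from $h^\alpha\ge\min(h,1)$. The next result lets us pass from one side of the order 1 to the other.

\begin{pro}\label{mono}
Assume that $\Ric\ge K$. For any $x\in M$ and $c>0$, the function
\[
(0,\iy)\ni t\ \longmapsto\ \cR_{c\,\ell_K(t)}(t,x)
\]
is non-increasing. In particular, if $\Ric\ge0$,
\begin{equation}\label{scale}
\forall\ \alpha>0,\ \forall\ t>0,\ \forall\ s\ge1,\qquad\cR_{s\alpha}(st,x)\le\cR_\alpha(t,x).
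\end{equation}
\end{pro}

\begin{proof}
The function $h:=h_t(x,\cdot)$ is smooth and positive. For $\alpha\ne1$, set
\[
Z:=\int h^\alpha\,d\cU,\qquad g:=\frac{h^{\alpha-1}}Z,\qquad J:=\frac1Z\int|\nabla\ln h|^2\,h^\alpha\,d\cU.
\]
Since $\partial_th=\Delta h$, an integration by parts gives $\partial_tZ=-\alpha(\alpha-1)ZJ$. Hence
\[
\partial_t\cR_\alpha=-\alpha J.
\]
The derivative with respect to the order is
\[
\partial_\alpha\cR_\alpha=\frac1{(\alpha-1)^2}\Big(\frac{\alpha-1}Z\int h^\alpha\ln h\,d\cU-\ln Z\Big)=\frac{P_t(g\ln g)(x)}{(\alpha-1)^2}.
\]
We have $P_tg(x)=1$ and $P_t(g|\nabla\ln g|^2)(x)=(\alpha-1)^2J$. So \eqref{lsi} yields
\[
\partial_\alpha\cR_\alpha\le\frac{\ell_K(t)}{\ell_K'(t)}\,J.
\]
Along the curve $\alpha(t)=c\,\ell_K(t)$, we get
\[
\frac d{dt}\cR_{\alpha(t)}(t,x)\le\big(-\alpha(t)+c\,\ell_K(t)\big)J=0
\]
whenever $\alpha(t)\ne1$. This excludes at most one time, and the function is continuous there.
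\end{proof}

\begin{rem}
Letting an exponent vary with time is Gross's method. Proposition \ref{mono} is a dual form of the local reverse hypercontractivity of Bakry, Bolley and Gentil \cite{BBG}, and Vempala and Wibisono \cite{VW} make a similar computation for R\'enyi divergences of order larger than 1. At $\alpha=1$, the derivative $\partial_\alpha\cR_\alpha$ is half the varentropy, and one recovers the differential inequality of Salez \cite{Sal}. What matters here is that \eqref{lsi} concerns $P_t(x,\cdot)$. The logarithmic Sobolev inequality for $\cU$ only multiplies $\alpha-1$ by a positive factor, so it never allows the order to cross the value 1.
\end{rem}

A first consequence is a converse to the $L^2$ upper bound on total variation. Recall that $h_t(x,x)=\sum_{k\ge0}e^{-\lambda_kt}\varphi_k(x)^2$.

\begin{cor}\label{converse}
If $\Ric\ge0$, then for all $x\in M$ and $t>0$,
\[
1-\frac1{\sqrt{h_{8t}(x,x)}}\ \le\ \|P_t(x,\cdot)-\cU\|_\tv\ \le\ \frac12\sqrt{h_{2t}(x,x)-1}.
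\]
If $\Ric\ge K>0$, the time $8t$ can be replaced by $2t+\ln(4)/K$.
\end{cor}

\begin{proof}
The upper bound is the Cauchy--Schwarz inequality. If $\ell_K(t')\ge4\ell_K(t)$, Proposition \ref{mono} gives
\[
\ln h_{2t'}(x,x)=\cR_2(t',x)\le\cR_{1/2}(t,x).
\]
Take $t'=4t$ if $K=0$, and $t'=t+\ln(2)/K$ if $K>0$. Then apply \eqref{below}.
\end{proof}

The next two results do not involve the curvature. The first one propagates convergence to zero backward in time.

\begin{pro}\label{back}
Let $q\in(1,\iy)$, let $t_n>0$, and let $g_n$ be functions on $M_n$ such that $\|g_n\|_q$ is bounded. If $\|P_{s_0t_n}g_n\|_q\to0$ for some $s_0>0$, then $\|P_{st_n}g_n\|_q\to0$ for all $s>0$.
\end{pro}

\begin{proof}
By a theorem of Stein (\cite[Chapter III]{St}, see also \cite[Theorem 1.4.2]{Dav}), any symmetric Markov semi-group extends to a holomorphic family of contractions of $L^q$ on the sector
\[
\Sigma:=\Big\{z\ne0\,:\,|\arg z|<\frac\pi2\Big(1-\Big|\frac2q-1\Big|\Big)\Big\}.
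\]
Fix $s>0$. Choose $k_n$ in the unit ball of the dual of $L^q$ such that $\int k_nP_{st_n}g_n\,d\cU_n=\|P_{st_n}g_n\|_q$. The functions $z\mapsto\int k_nP_{zt_n}g_n\,d\cU_n$ are holomorphic and uniformly bounded on $\Sigma$, which does not depend on $n$. They tend to 0 on $[s_0,\iy)$. By Vitali's theorem they tend to 0 on $\Sigma$, and in particular at $z=s$.
\end{proof}

The second one is a form of the $L^2$ criterion of Chen and Saloff-Coste \cite{CSC2}. We include its short proof.

\begin{pro}\label{L2}
We have $d_2(\sigma)\ge1$, and
\begin{equation}\label{d2}
\forall\ t>\sigma,\qquad d_2(t)^2\le\frac t{t-\sigma}\,e^{-2(t-\sigma)\lambda_1}.
\end{equation}
A family has a cut-off in $L^2$ if and only if it satisfies condition (iv) of Theorem \ref{main}. In this case $T_{n,2}\sim\sigma_n$.
\end{pro}

\begin{proof}
From $\|h_t(x,\cdot)-1\|_2^2=\sum_{k\ge1}e^{-2\lambda_kt}\varphi_k(x)^2$ we get
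\begin{equation}\label{lap}
\sup_{\lambda>0}N(\lambda)e^{-2\lambda t}\ \le\ d_2(t)^2\ \le\ \int_{\lambda_1}^\iy2t\,e^{-2\lambda t}N(\lambda)\,d\lambda.
\end{equation}
By definition $N(\lambda)\le e^{2\sigma\lambda}$, with equality at some $\lambda^*>0$. This gives \eqref{d2}, as well as $d_2(s\sigma)\ge e^{(1-s)\sigma\lambda^*}$ for all $s>0$.

Assume (iv). For $s>1$, dominated convergence gives
\[
d_{n,2}(s\sigma_n)^2\le\int_0^\iy2s\,e^{-2su}N_n(u/\sigma_n)\,du\longrightarrow0.
\]
Since $N_n(\lambda_n^*)\ge1$, condition (iv) also forces $\sigma_n\lambda_n^*\to\iy$. So $d_{n,2}(s\sigma_n)\to\iy$ for $s<1$, and there is a cut-off with $T_{n,2}\sim\sigma_n$.

Conversely, assume that there is a cut-off in $L^2$. We have $d_{n,2}(\sigma_n)\ge1$, and $d_{n,2}(s\sigma_n)^2\le s/(s-1)$ for every $s>1$. Hence $T_{n,2}\sim\sigma_n$. By \eqref{lap}, $N_n(u/\sigma_n)\le e^{4u}d_{n,2}(2\sigma_n)^2\to0$.
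\end{proof}

\section{Application to cut-off under non-negative curvature}\label{appl}

From now on, all manifolds have non-negative Ricci curvature. The following zero-one law is the key step. On a time scale where equilibrium is eventually reached, the distance drops to zero as soon as it leaves its maximal value.

\begin{pro}\label{zeroone}
Let $p\in[1,\iy)$, and let $t_n>0$ be such that, for some constant $C$,
\[
\limsup_{n\to\iy}d_{n,p}(t_n)<m_p\qquad\text{and}\qquad\lim_{n\to\iy}d_{n,1}(Ct_n)=0.
\]
Then $d_{n,q}(st_n)\to0$ for all $q\in[p,\iy)$ and $s>q/p$.
\end{pro}

\begin{proof}
Increasing $q$ slightly, we may assume that $q>1$. For every $\alpha\in(0,p)$, the sequence $\max_{x\in S_n}\cR_\alpha(t_n,x)$ is bounded. This follows from \eqref{below} if $p=1$, and from \eqref{above} and the monotonicity in the order if $p>1$. Applying \eqref{scale} with $\alpha=r/s'$, and then \eqref{above}, we obtain
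\begin{equation}\label{bounded}
\forall\ r\ge q,\ \forall\ s'>r/p,\qquad\sup_n d_{n,r}(s't_n)<\iy.
\end{equation}

Choose $s_2>\max(C,2q/p,s)$. At time $s_2t_n$, the $L^1$ distance tends to 0, and the $L^{2q}$ distance is bounded by \eqref{bounded}. By H\"older's inequality, $d_{n,q}(s_2t_n)\to0$.

Now choose $s_1\in(q/p,s)$, and let $x_n\in S_n$ attain the maximum in $d_{n,q}(st_n)$. The functions $g_n:=h_{s_1t_n}(x_n,\cdot)-1$ are bounded in $L^q$ by \eqref{bounded}, and $\|P_{(s_2-s_1)t_n}g_n\|_q\to0$. Proposition \ref{back} gives
\[
d_{n,q}(st_n)=\|P_{(s-s_1)t_n}g_n\|_q\longrightarrow0.
\]
\end{proof}

\begin{theo}\label{equiv}
Conditions (i)--(iv) of Theorem \ref{main} are equivalent. They imply that $T_{n,2}\sim\sigma_n$, and that $T_{n,q}\le(q/p+o(1))\,T_{n,p}$ for $1\le p\le q<\iy$. If $\kappa_n\sigma_n\to\iy$, then they hold, and $T_{n,p}\sim\sigma_n$ for every $p\in[1,\iy)$.
\end{theo}

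\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii). Assume (iii), that is, \eqref{pre} for some exponent $p_0$. Then $d_{n,1}(Ct_n)\to0$.

We claim that $T_{n,1}>t_n/(2p_0)$ for large $n$. Otherwise $d_{n,1}(t_n/(2p_0))\le1<m_1$ along a subsequence. Apply Proposition \ref{zeroone} to this subsequence, with the times $t_n/(2p_0)$ and with $p=1$, $q=p_0$, $s=2p_0$. It gives $d_{n,p_0}(t_n)\to0$, which contradicts \eqref{pre}.

Let $p\in[1,\iy)$. Since $T_{n,p}\ge T_{n,1}$, the claim shows that
\begin{equation}\label{late}
d_{n,1}(2p_0C\,T_{n,p})\to0.
\end{equation}
As $d_{n,p}(T_{n,p})=1<m_p$, Proposition \ref{zeroone} gives $d_{n,q}(sT_{n,p})\to0$ for $q\ge p$ and $s>q/p$. This proves the comparison of the mixing times and, for $q=p$, the second half of the cut-off in $L^p$. Suppose that the first half fails. Then for some $s\in(0,1)$ and along a subsequence, $\limsup d_{n,p}(sT_{n,p})<m_p$. By \eqref{late}, Proposition \ref{zeroone} applies to the times $sT_{n,p}$, and it gives $d_{n,p}(T_{n,p})\to0$. This is absurd, so (ii) holds.

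By Proposition \ref{L2}, (ii) implies (iv) and $T_{n,2}\sim\sigma_n$, and (iv) implies (iii).

Finally, assume that $\kappa_n\sigma_n\to\iy$. Then $\lambda_{n,1}\sigma_n\to\iy$, so (iv) holds, and $T_{n,1}\ge(1/2-o(1))\sigma_n$. Let $1<p<q<\iy$. Gross's theorem \cite[Theorem 5.2.3]{BGL} states that $\|P_tg\|_q\le\|g\|_p$ when $e^{2\kappa t}\ge(q-1)/(p-1)$. Hence
\[
T_{n,1}\le T_{n,q}\le T_{n,p}+\frac1{2\kappa_n}\ln\frac{q-1}{p-1}\le(p+o(1))\,T_{n,1}.
\]
Since $p$ is arbitrarily close to 1, we get $T_{n,q}\sim T_{n,1}$ for every finite $q$. The case $q=2$ shows that all these times are equivalent to $\sigma_n$.
\end{proof}

To locate the cut-off without any assumption on $\kappa_n$, we compare the heat flow with the mean curvature flow. Each of them can change a 1-Lipschitz function by an amount of order $\sqrt{t\dim M}$, but their difference is bounded independently of the dimension. This is related to the fact that the distance to a mean curvature flow is a supersolution of the heat equation \cite{ESS}. The proof is a two-point maximum principle in the style of Andrews and Clutterbuck \cite{AC}.

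\begin{pro}\label{flows}
For any 1-Lipschitz function $g$ on $M$ and any $t\ge0$,
\[
\|U_tg-P_tg\|_\iy\le\sqrt{2t}.
\]
\end{pro}

\begin{proof}
Write $u(t,\cdot):=U_tg$ and $v(t,\cdot):=P_tg$. Fix $\varepsilon>0$, and set $\psi(t,r):=\sqrt{r^2+2t}+\varepsilon t$. Primes denote derivatives in $r$. For $t>0$, we have
\begin{equation}\label{psi}
\partial_t\psi>\psi''>0.
\end{equation}
We will show that the function
\[
Q(t,x,y):=u(t,x)-v(t,y)-\psi(t,\rho(x,y))
\]
is non-positive. The result then follows by taking $x=y$, letting $\varepsilon$ go to 0, and doing the same with $-g$.

We have $Q\le0$ at $t=0$, and $Q\to-\iy$ uniformly as $t\to\iy$. If $Q$ takes a positive value, it therefore has a global maximum at some $(t,x,y)$ with $t>0$. We distinguish two cases.

\begin{itemize}
\item Suppose that $x=y$. Restricting $Q$ to the diagonal, we can apply \eqref{visc} with $\phi=v+\psi(\cdot,0)$. Since $\partial_tv=\Delta v$, this gives $\partial_t\psi\le-\nabla^2v(\nu,\nu)$ for some $\nu$ with $|\nu|\le1$. On the other hand, $s\mapsto v(t,\exp_x(s\nu))+\psi(t,s|\nu|)$ has a local minimum at 0. So $-\nabla^2v(\nu,\nu)\le\psi''$, which contradicts \eqref{psi}.

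\item Suppose that $r:=\rho(x,y)>0$. Let $\gamma$ be a unit speed geodesic with $\gamma(0)=y$ and $\gamma(r)=x$. The function $v(t,\cdot)+\psi(t,\rho(x,\cdot))$ is minimal at $y$. For small $s>0$, the function $r-s+\rho(\gamma(s),\cdot)$ is smooth near $y$, bounds $\rho(x,\cdot)$ from above, and equals it at $y$. It follows that
\[
\nabla v(t,y)=\psi'(t,r)\,\dot\gamma(0),\qquad\text{with }\psi'(t,r)>0.
\]
Similarly, $s\mapsto v(t,\gamma(s))+\psi(t,r-s)$ has a local minimum at 0, so that
\begin{equation}\label{normal}
-\nabla^2v(\dot\gamma(0),\dot\gamma(0))\le\psi''(t,r).
\end{equation}

For small $w\in T_xM$, let $W$ be the parallel field along $\gamma$ with $W(r)=w$. Let $l(w)$ be the length of the curve $[0,r]\ni s\mapsto\exp_{\gamma(s)}W(s)$. By the first variation formula, $dl(0)=0$. By the second variation formula, the trace of the Hessian of $l$ at 0 over $\dot\gamma(r)^\perp$ is $-\int_0^r\Ric(\dot\gamma,\dot\gamma)\,ds\le0$. Define, near $(t,x)$,
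\[
\phi(t',\exp_xw):=v(t',\exp_yW(0))+\psi(t',l(w)).
\]
Since $\rho(\exp_xw,\exp_yW(0))\le l(w)$, with equality at $w=0$, the function $u-\phi$ has a local maximum at $(t,x)$. There $\nabla\phi=\psi'(t,r)\dot\gamma(r)$, so \eqref{visc} holds with $\nu=\dot\gamma(r)$. It gives
\[
\partial_tv(t,y)+\partial_t\psi(t,r)\le\Delta v(t,y)-\nabla^2v(\dot\gamma(0),\dot\gamma(0)).
\]
Together with $\partial_tv=\Delta v$ and \eqref{normal}, this again contradicts \eqref{psi}.
\end{itemize}
\end{proof}

\begin{theo}\label{location}
If there is a cut-off in total variation, then $T_{n,1}\sim\theta_n$.
\end{theo}

\begin{proof}
Let $t$ and $A$ satisfy \eqref{theta}, and let $x\in F_t(A)\cap S_n$. For $g=-\rho(\cdot,A)$ we have $U_tg(x)\ge0$. So $P_t[\rho(\cdot,A)](x)\le\sqrt{2t}$ by Proposition \ref{flows}. By Markov's inequality, the set $\{\rho(\cdot,A)\ge3\sqrt t\}$ has mass at most $\sqrt2/3$ under $P_t(x,\cdot)$. It has mass at least $1/2$ under $\cU_n$. Thus $d_{n,1}(t)\ge1-2\sqrt2/3>0$, and the cut-off gives $\theta_n\le(1+o(1))T_{n,1}$.

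Conversely, fix $\delta\in(0,1/2)$, and set $t:=(1-2\delta)T_{n,1}$ and $s:=\delta T_{n,1}$. Since $d_{n,1}(t+s)\to2$, there are points $x_n\in S_n$ and Borel sets $E_n$ with $\cU_n(E_n)\to0$ and $P_{t+s}(x_n,E_n)\to1$. For large $n$, the function
\[
g_n:=\sqrt{2s}\,\Phi^{-1}(P_s\un_{E_n})
\]
is 1-Lipschitz by \eqref{bl}. By Markov's inequality,
\[
P_t(x_n,\{g_n<0\})\le2P_{t+s}(x_n,E_n^c)\to0.
\]
With \eqref{poinc} and Chebyshev's inequality, this implies $P_tg_n(x_n)\ge-2\sqrt t$ for large $n$. By Proposition \ref{flows}, $U_tg_n(x_n)\ge-4\sqrt t$. In other words $x_n\in F_t(A_n)$, where $A_n:=\{g_n\ge-4\sqrt t\}$. Moreover
\[
\cU_n\big(\rho(\cdot,A_n)<3\sqrt t\,\big)\le\cU_n\big(g_n\ge-7\sqrt t\,\big)\le\frac{\cU_n(E_n)}{\Phi(-7/\sqrt{2\delta})}\longrightarrow0.
\]
So \eqref{theta} holds, and $\theta_n\ge(1-2\delta)T_{n,1}$ for large $n$.
\end{proof}

The factor 2 is reached on rotationally symmetric manifolds, with a weight function depending on the dimension.

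\begin{pro}\label{sharp}
There are rotationally symmetric manifolds $M_n=M^n_{f_n}$ with non-negative sectional curvature for which the cut-off occurs with $T_{n,1}\sim\sigma_n/2$. This holds both when $S_n$ is a pole and when $S_n=M_n$.
\end{pro}

\begin{proof}
Let $n$ be large, and set $a:=1/n$, $\eta:=1/\sqrt n$ and $c:=(n-1)\eta$. Let $f=f_n$ be the restriction to $[0,2]$ of the convolution of
\[
r\longmapsto\min\big(r,\ a(1+\eta r),\ a(1+\eta(2-r)),\ 2-r\big)
\]
with a smooth even probability density supported in $[-a/2,a/2]$. Then $f$ is smooth, concave, symmetric about 1, and equal to $r$ near 0. So the metric is smooth, and its sectional curvatures, which lie between $-f''/f$ and $(1-f'^2)/f^2$, are non-negative. Moreover $f(r)\le a(1+\eta r)$, with equality on $[2a,1-a]$.

The radial part of the Brownian motion solves $dR_t=\sqrt2\,dB_t+b(R_t)\,dt$, where $b:=(n-1)f'/f$ is non-increasing. Hence
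\[
b\ge\frac c{1+\eta}\ \text{ on }(0,1-a],\qquad b\le c\ \text{ on }[2a,2).
\]
The law of $r$ under $\cU_n$ has a density proportional to $\big(f/(a(1+\eta))\big)^{n-1}$. This function is at most $e^{-c|r-1|/(1+\eta)}$ everywhere, and at least $1/4$ on $[1-1/c,1-a]$. Thus
\begin{equation}\label{tail}
\forall\ y\ge0,\qquad\cU_n(|r-1|\ge y)\le32\,e^{-cy/(1+\eta)}.
\end{equation}
Fix a small $\delta>0$.

\begin{itemize}
\item \emph{Upper bound in total variation.} We use the lower bound on $b$ and the symmetry. Uniformly in its starting point, $R$ reaches $[1-a,1+a]$ before time $(1+\delta)/c$ with probability tending to 1. At this hitting time, an independent stationary copy $R'$ is at distance $O(1/c)$ from $R$ in probability, by \eqref{tail}. From then on, drive $R$ and $R'$ by opposite Brownian increments until they meet. Since $b$ is non-increasing, $|R-R'|$ has a non-positive drift. As $1/c=o(\sqrt{\delta/c})$, they meet within a further time $\delta/c$ with probability tending to 1.

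From a pole, the angular part is uniform and independent of $R$. From any other point, given $R$, it is a Brownian motion on $\mathbb S^{n-1}$ run for a time $\int f^{-2}(R_t)\,dt\ge1/(4a^2c)\to\iy$. By \eqref{bl} on this sphere, whose diameter is $\pi$, its distance to the uniform law in total variation tends to 0. So $d_{n,1}((1+2\delta)/c)\to0$, even for $S_n=M_n$.

\item \emph{Lower bound in $L^2$.} Start from the pole $x$ where $r=0$. Let $t:=s/c$ with $s>0$ fixed, and $Y_u:=\sqrt2B_u+cu$. The upper bound on $b$ gives $R_t\le2a+\max_{u\le t}(Y_t-Y_u)$. On $[0,t]$, the law of $Y$ has density $\exp(cY_t/2-c^2t/4)$ with respect to that of $\sqrt2B$. Since $t\to0$, we get for large $n$
\[
\PP[R_t\le2a+2\delta]\ge\PP\Big[\max_{u\le t}|Y_u|\le\delta\Big]\ge\frac12\,e^{-c(\delta/2+s/4)}.
\]
By the Cauchy--Schwarz inequality and \eqref{tail},
\[
\|h_t(x,\cdot)\|_2\ge\frac{\PP[R_t\le2a+2\delta]}{\cU_n(r\le2a+2\delta)^{1/2}}\ge\exp\Big(\frac c4\big(2-6\delta-s-o(1)\big)\Big).
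\]
As $\delta$ is arbitrary, $d_{n,2}(s/c)\to\iy$ for every $s<2$.
\end{itemize}

By the first point and Proposition \ref{zeroone}, $d_{n,2}(5/c)\to0$. So there is a pre-cut-off in $L^2$, and Theorem \ref{equiv} applies. We conclude from
\[
\frac{2-o(1)}c\le T_{n,2}\le(2+o(1))\,T_{n,1}\le\frac{2+o(1)}c.
\]
\end{proof}

\begin{rem}\label{ball}
On $M^n_f$ with $f$ concave, the function $f(r)\,\omega_1$ is centered and 1-Lipschitz. So $\lambda_1\le n/\int f^2\,d\cU$. In the first regime of \cite{ACM}, the spectral gap of the manifold is therefore $O(n)$ while the mixing time is $O(1/n)$, and the product condition fails.

For a smooth example, apply the above convolution to $\min(r,2-r)$. The manifold consists of two Euclidean unit balls glued together, and $|r-1|=O(1/n)$ in probability under $\cU_n$. From a pole, $R$ reaches $1-a$ at time $(1+o(1))/(2n)$ in probability. The same coupling shows that there is a cut-off with $T_{n,1}\sim1/(2n)$, although $\lambda_{n,1}T_{n,1}\le1/2+o(1)$. Here the slow eigenfunctions could be discarded by symmetry. Condition (iv) does this without any symmetry.
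\end{rem}

\section{Application to separation and to homogeneous spaces}\label{cons}

In this section $S=M$. Let $t_{\tv}$, $t_{\mathrm{sep}}$ and $t_\iy$ be the first times at which $d_1/2$, $\fs$ and $d_\iy$ are at most $1/4$. It is suggested in \cite{ACM} that a bound in separation is close to an $L^\iy$ bound. Under non-negative curvature, this is true up to a universal factor on the time.

\begin{cor}\label{sep}
On any compact manifold with non-negative Ricci curvature,
\[
\max\Big(\frac\sigma4,\frac{\ln2}{\lambda_1}\Big)\ \le\ t_\tv\ \le\ t_{\mathrm{sep}}\ \le\ t_\iy\ \le\ 4\Big(\sigma+\frac1{\lambda_1}\Big)\ \le\ 22\,t_\tv.
\]
A family of such manifolds has a pre-cut-off in separation if and only if $\lambda_{n,1}\sigma_n\to\iy$. In this case $\fs_n(s\sigma_n)$ tends to 1 for $s<1/2$, and to 0 for $s>2$.
\end{cor}

\begin{proof}
Evaluating $P_t\varphi_1$ at a maximum of $|\varphi_1|$ gives $d_1(t)\ge e^{-\lambda_1t}$. The Cauchy--Schwarz inequality gives $d_\iy(t)\le d_2(t/2)^2$. So
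\begin{equation}\label{chain}
\tfrac12e^{-\lambda_1t}\le\tfrac12d_1(t)\le\fs(t)\le d_\iy(t)\le d_2(t/2)^2.
\end{equation}
Corollary \ref{converse} yields $1+d_2(4t_\tv)^2\le16/9$. Hence $d_2(4t_\tv)<1\le d_2(\sigma)$, and $\sigma\le4t_\tv$. By \eqref{d2}, $d_2(2\sigma+2/\lambda_1)^2\le2e^{-4}<1/4$. The announced inequalities follow, since $16+4/\ln2<22$.

If $\lambda_{n,1}\sigma_n\to\iy$, the limits of $\fs_n(s\sigma_n)$ follow from \eqref{chain} and Theorem \ref{equiv}. Conversely, assume that $\liminf\fs_n(t_n)>0$ and $\fs_n(Ct_n)\to0$. By \eqref{chain}, $\lambda_{n,1}t_n\to\iy$. If $\lambda_{n,1}\sigma_n$ were bounded along a subsequence, \eqref{d2} and \eqref{chain} would give $\fs_n(t_n)\to0$ along it, a contradiction.
\end{proof}

The next result confirms the explanation of the cut-off by multiplicities \cite{D} for these manifolds. On homogeneous spaces, the eigenvalues alone decide. The last item covers the symmetric spaces of \cite{Me}, as well as all Stiefel and flag manifolds, and needs no test function for the lower bound in total variation.

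\begin{cor}\label{homog}
Let $(M_n)_{n\ge1}$ be compact manifolds with non-negative Ricci curvature.
\begin{itemize}
\item[(1)] There is a cut-off in total variation if
\[
\lim_{n\to\iy}\ \max_{k\ge1}\ \frac{\lambda_{n,1}}{\lambda_{n,k}}\,\ln k=\iy,
\]
and in particular if the multiplicity of $\lambda_{n,1}$ tends to infinity. If the $M_n$ are homogeneous, the displayed condition is also necessary.
\item[(2)] Suppose that $M_n=G_n/H_n$, where $G_n$ is a compact connected simple Lie group, that the metric is $G_n$-invariant, and that $\dim M_n\to\iy$. Then there is a cut-off in total variation.
\item[(3)] Suppose in addition that the metric is induced by the Killing form, and that $H_n$ acts reducibly on the Lie algebra $\fg_n$, as it does when $H_n$ is central or has positive dimension. Then
\[
T_{n,1}\sim\max_{k\ge1}\frac{\ln k}{2\lambda_{n,k}}.
\]
\end{itemize}
\end{cor}

\begin{proof}
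Item (1) follows from \eqref{count} and Theorem \ref{equiv}.

For (2), let $k_n$ be the multiplicity of $\lambda_{n,1}$. By transitivity, $G_n$ acts non-trivially on the first eigenspace. Since $\fg_n$ is simple, it embeds in $\mathfrak{so}(k_n)$. So $k_n^2\ge\dim M_n$, and (1) applies.

For (3), equip $G_n$ with the opposite of its Killing form, so that its Ricci curvature is $1/4$. The logarithmic Sobolev inequality passes to the quotient, hence $\kappa_n\ge1/4$. Let $\Pi$ be the orthogonal projection on a proper non-zero $H_n$-invariant subspace of $\fg_n$. Let $\Pi_0$ be $\Pi$ minus its average under conjugation by $\Ad(G_n)$. It is non-zero because $\fg_n$ is simple. The map $\Psi(gH_n):=\Ad_g\Pi_0\Ad_g^{-1}$ is centered. For an orthonormal basis $(e_i)$ of $\fg_n$ we have $-\sum_i\ad_{e_i}^2=\mathrm{Id}$. Therefore, in Hilbert--Schmidt norm,
\[
|\nabla\Psi|^2=\sum_i\big|[\ad_{e_i},\Pi_0]\big|^2\le4|\Pi_0|^2=4|\Psi|^2.
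\]
Thus $\lambda_{n,1}\le4$, and $\kappa_n\sigma_n\ge\ln(k_n)/32\to\iy$. The last part of Theorem \ref{equiv} applies.
\end{proof}

Since the estimates are free of the dimension, they pass to projective limits. This gives a regularity result for the central Gaussian semi-groups studied by Bendikov and Saloff-Coste \cite{BSC}. Product semi-groups on the infinite-dimensional torus were analyzed by Berg \cite{Berg}. No product structure is needed here.

\begin{cor}
Let $G$ be the projective limit of a sequence of compact connected Lie groups $G_n$, with surjective projections. Let $(\nu_t)_{t>0}$ be a convolution semi-group on $G$ whose image on each $G_n$ is the heat semi-group of a bi-invariant metric. Assume that $\nu_T$ is not singular with respect to the Haar measure, for some $T>0$. Then for every $p\in(1,\iy)$, $\nu_t$ has a density in $L^p$ for $t>pT$. It has a continuous density for $t>4T$.
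\end{cor}

\begin{proof}
Bi-invariant metrics have non-negative Ricci curvature. On each $G_n$, the total variation distance to equilibrium at time $T$ is at most the one on $G$, which is smaller than 1. Let $t>pT$. Apply \eqref{scale} with $\alpha=pT/t$ and $s=t/T$, together with \eqref{above} and \eqref{below}. The densities of the images of $\nu_t$ are then bounded in $L^p$. Lifted to $G$, they form a martingale under the Haar measure, and its limit in $L^p$ is a density of $\nu_t$. For $t>4T$, the density of $\nu_t=\nu_{t/2}*\nu_{t/2}$ is the convolution of two functions of $L^2$, so it is continuous.
\end{proof}

It remains to collect the pieces of the main result.

\begin{proof}[Proof of Theorem \ref{main}]
The equivalences, the comparison of the mixing times and the last assertion are Theorem \ref{equiv}. The bounds on $T_{n,1}/\sigma_n$ come from $T_{n,1}\le T_{n,2}\le(2+o(1))T_{n,1}$ and $T_{n,2}\sim\sigma_n$. The equivalence $T_{n,1}\sim\theta_n$ is Theorem \ref{location}. The constant $1/2$ is attained in Proposition \ref{sharp}. The constant 1 is attained on the spheres $\mathbb S^n$, for which $\Ric=n-1$ and $\sigma_n\ge\ln(n+1)/(2n)$.
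\end{proof}

\end{document}
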